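\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theor]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\def\D{\mathfrak D}
\def\hD{\widehat{\mathfrak D}}
\def\A{\mathfrak A}
\def\C{\mathfrak C}
\def\h{\mathfrak h}
\def\M{\mathcal M}
\def\K{\mathbb K}
\def\T{\mathcal T}
\def\E{\mathcal E}
\def\Q{\mathcal Q}
\def\Rtr{\mathrm{Tr}_{R}\,}
\def\Otr{\mathrm{Tr}_{op}\,}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{\mathrm i}

\begin{document}

\title{Unitary differential calculi over $SL_q(n)$ for $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $|q|=1$, Pyatov constructed a unitary anti-involution of the spectrally extended differential calculus over $GL_q(n)$ and found that it does not preserve the $SL_q(n)$ calculus. We solve the reduction problem for $q$ not a root of unity. The standard $SL_q(n)$ calculus is one point of a projective line of calculi, all with $n^2-1$ basic one-forms and classical dimensions. The calculi on the unit circle of this line are stable under the anti-involution. For $n\ge3$ no other member, in particular not the standard one, has a degree preserving anti-involution under which the spectral variables are unitary. For $n=2$ the standard calculus does have one. Every member carries an exterior derivative obeying the undeformed Leibniz rule.
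\end{abstract}

\maketitle

\section{Introduction}

The usual bicovariant calculi \cite{W} over $SL_q(n)$ have $n^2$ invariant one-forms, one more than the classical group. Isaev and Pyatov \cite{IP95} and Faddeev and Pyatov \cite{FP} found a calculus with $n^2-1$ forms, which we call the standard one. For $|q|=1$, Alekseev and Faddeev \cite{AF} defined a unitary anti-involution on the algebra of functions and vector fields, and the authors of \cite{FP} expected it to extend to differential forms.

Pyatov \cite[Theorem 5.5]{P} obtained such an extension for the forms over $GL_q(n)$. He adjoined to the calculus the eigenvalues of three matrices of Lie derivatives, following \cite{IP09}. His anti-involution maps the standard $SL_q(n)$ subalgebra onto a different subalgebra, so it gives no unitary calculus over $SL_q(n)$. To our knowledge it has remained open whether such a calculus exists, and whether the standard one can be made unitary in another way.

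We answer both questions. The $GL_q(n)$ calculus has a two-dimensional space of odd derivations of degree $-1$, whose kernels form a family $\C_\theta$, $\theta\in\mathbb{CP}^1$. The standard calculus is $\C_0$, and the anti-involution exchanges $\C_\theta$ with $\C_{1/\bar\theta}$. Hence $\C_\theta$ is unitary for $|\theta|=1$. For $n\ge3$ we prove that $\theta$ is an invariant of the calculus, so that the condition $|\theta|=1$ is also necessary.

Section \ref{s2} fixes the algebra. In section \ref{s3} we realize its spectral extension as a base change, which shows that the extension does not collapse, and we verify Pyatov's conjugation in this model. The family $\C_\theta$ is constructed in section \ref{s4}, and its members are distinguished in section \ref{s5}. Section \ref{s6} introduces the exterior derivative. The case $n=2$ and the main result, theorem \ref{main}, occupy section \ref{s7}. R-matrix formulas are listed in the Appendix.

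Two questions are not settled here. We do not treat roots of unity. Also, for $n\ge3$ we do not obtain an exterior derivative commuting with the anti-involution, although we do for $n=2$.

\section{Differential forms and Lie derivatives}\label{s2}

Throughout, $n\ge2$, $R$ is the Drinfeld--Jimbo matrix, and
$$
q=e^{2\pi\ii\tau},\quad \tau\in\mathbb R\setminus\mathbb Q,\qquad \gamma=e^{2\pi\ii\tau/n},\qquad \eta=q^n/\gamma,\qquad \lambda=q-q^{-1}.
$$

\subsection{Generators and relations}
The algebra $\D$ is generated by the entries of $n\times n$ matrices $T$, $\Omega$, $L^\pm$, $K^\pm$. The matrices $L^+,K^+$ are upper triangular and $L^-,K^-$ are lower triangular, with $\prod_iL^\pm_{ii}=\prod_iK^\pm_{ii}=L^+_{ii}L^-_{ii}=K^+_{ii}K^-_{ii}=1$. The entries of $L^\pm$ commute with those of $K^+$ and $K^-$. The other relations are
\begin{gather}
RT_1T_2=T_1T_2R,\qquad \det\nolimits_RT=1,\label{TT}\\
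RY_2^\pm Y_1^\pm=Y_2^\pm Y_1^\pm R,\qquad RY_2^+Y_1^-=Y_2^-Y_1^+R\qquad(Y=L,K),\label{LL}\\
L_1^\pm R^{\pm1}T_1=\gamma^{\pm1}T_2PL_2^\pm,\qquad T_2R^{\pm1}K_2^\pm=\gamma^{\pm1}K_1^\pm PT_1,\label{LT}\\
L_1^\pm R^{\pm1}\Omega_1=\Omega_2L_1^\pm R^{\pm1},\qquad K_1^\pm\Omega_2=\Omega_2K_1^\pm,\label{LO}\\
T_1\Omega_2=R\,\Omega_1R^{-1}T_1,\label{TO}\\
R\,\Omega_1R\,\Omega_1+\Omega_1R\,\Omega_1R^{-1}=0.\label{OO}
\end{gather}
This is the calculus of \cite{P} with $GL_q(n)$ forms (denoted $\Omega^g$ there) and with the $SL_q(n)$ conditions imposed on functions and Lie derivatives. It is graded by the degree in $\Omega$.

The cross relations are those of smash products. Thus multiplication identifies $\D$ with $\Lambda\otimes\D^0$, and $\D^0$ with $\mathcal F\otimes U_q\otimes U_q$. Here $\mathcal F$ is the algebra \eqref{TT}, $U_q$ is the simply connected form of $U_q(\mathfrak{sl}_n)$, and $\Lambda$ is the algebra \eqref{OO}, for which $\dim\Lambda^p=\binom{n^2}{p}$ \cite{FRT,SWZ,Ts}.

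\subsection{Adjoint and form-like matrices}
Put
$$
L=\eta(L^-)^{-1}L^+,\qquad K=\eta K^+(K^-)^{-1},\qquad N=TKT^{-1},\qquad F=LN.
$$
Then $RL_1RT_1=\gamma^2T_1L_2$ and $T_2RK_2R=\gamma^2K_1T_2$. Call a matrix \emph{adjoint} if it satisfies \eqref{LO} in place of $\Omega$, and \emph{form-like} if it also satisfies \eqref{TO}. Both classes are closed under sums, products and inverses. The matrices $L,N$ are adjoint, and $I,F$ are form-like \cite[\S\S2.4, 4]{P}. We have
\begin{equation}\label{JM}
[RL_1R,Y_1]=0\ \ (Y\text{ adjoint}),\qquad [RF_1R,Y_1]=0\ \ (Y\text{ form-like}).
\end{equation}
The first equality follows from \eqref{LO}. The second follows from the first, because $N_1$ commutes with $T_1Y_2T_1^{-1}=RY_1R^{-1}$.

The R-trace of an adjoint matrix commutes with $L^\pm,K^\pm$, and that of a form-like matrix commutes with all of $\D^0$. For adjoint $Y$, multiplying \eqref{JM} by $R^{-1}$ and taking both R-traces gives $\Rtr(YL)=\Rtr(LY)$. Set
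$$
\omega=\Rtr\Omega,\qquad\omega'=\Rtr(F^{-1}\Omega).
$$

\begin{lem}\label{W}
Let $W=Y^{-1}\Omega$ with $Y=L$ or $F$. Then
\begin{gather}
RW_1R^{-1}W_1+W_1R^{-1}W_1R^{-1}=0,\qquad(\Rtr W)^2=\omega^2=0,\label{WW}\\
\{\omega,\Omega\}=-\lambda\Omega^2,\qquad \{\omega',\Omega\}=\lambda q^{-2n}\Omega F^{-1}\Omega.\label{om}
\end{gather}
\end{lem}
\begin{proof}
Relation \eqref{OO} says that $B=\Omega_1R\,\Omega_1$ satisfies $RBR=-B$, that is, $\Pi^\pm B\Pi^\pm=0$. By \eqref{JM}, $W_1R^{-1}W_1=Y_1^{-1}R^{-1}Y_1^{-1}R^{-1}B$, and the factor in front of $B$ commutes with $R$. So $B'=W_1R^{-1}W_1$ has the same property. By cyclicity the double R-traces of $BR^{-1}$ and $B'R$ vanish, and these are $\omega^2$ and $(\Rtr W)^2$. For \eqref{om}, take the R-trace of \eqref{OO} and \eqref{WW} in the second space.
\end{proof}

\section{Spectral extension and conjugation}\label{s3}

\subsection{Spectral extension}
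Let $a_p,b_p,c_p$, $0\le p\le n$, be the characteristic coefficients of $L,K,F$. Write $a(u)=\sum a_pu^p$, and similarly $b(u)$, $c(u)$. We use the following facts from \cite{GPS}, \cite[Proposition 3.18]{IP09} and \cite[Propositions 2.2, 3.1]{P}. The coefficients generate a commutative algebra $Z$ and commute with $L^\pm,K^\pm$. The $b_p$ commute with $\Omega$ and the $c_p$ with $T$. One has $a_n=b_n=q^{-1}$ and $c_n=q^{-n^2}$. The Cayley--Hamilton and Newton identities read
\begin{equation}\label{CH}
\sum_p(-q)^pa_pL^{n-p}=0,\qquad 1-\lambda\Rtr\frac{L}{L-u}=\frac{a(-1/qu)}{a(-q/u)},
\end{equation}
and likewise for $F$ and, with $\Otr$, for $K$. Finally, put $\hat a(u)=a(u)(1+quL)(1+uL/q)^{-1}$ and define $\hat b,\hat c$ similarly. Then
\begin{equation}\label{hat}
\hat a(u)T=Ta(\gamma^2u),\qquad T\hat b(u)=b(\gamma^2u)T,\qquad[\hat a(u),\Omega]=[\hat c(u),\Omega]=0.
\end{equation}

Let $\M$ be the field of meromorphic functions of $x,y,z\in\mathbb C^n$ with $\sum x_i=\sum y_i=\sum z_i=0$. It has the conjugation $\bar f(\cdot)=\overline{f(\bar\cdot)}$. A triple $g$ of $\mathfrak{sl}_n$ weights acts on it by $f^g=f(\cdot+2\tau g)$. Put
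$$
\mu_i=\gamma^{-1}e^{2\pi\ii x_i},\qquad\nu_i=\gamma^{-1}e^{2\pi\ii y_i},\qquad\rho_i=q^{-n}e^{2\pi\ii z_i}.
$$

\begin{prop}\label{ext}
The formulas $a(u)=\prod(1+\mu_iu)$, $b(u)=\prod(1+\nu_iu)$, $c(u)=\prod(1+\rho_iu)$ embed $Z$ in $\M$. The space $\hD=\D\otimes_Z\M$ is the direct sum of the weight spaces
$$
\{v:\ \zeta v=v\zeta^g\ \text{ for all }\zeta\in Z\}.
$$
It is an algebra in which $fv=vf^g$ for $f\in\M$ and $v$ of weight $g$. If $P^j,Q^j,S^j$ are the spectral idempotents of $L,K,F$ with eigenvalues $q\mu_j,q\nu_j,q\rho_j$, then
\begin{equation}\label{shift}
\begin{gathered}
\mu_iP^jT=P^jT\,\gamma^2q^{-2\delta_{ij}}\mu_i,\qquad \nu_iTQ^j=TQ^j\gamma^{-2}q^{2\delta_{ij}}\nu_i,\\
\mu_iP^j\Omega P^k=P^j\Omega P^kq^{2\delta_{ik}-2\delta_{ij}}\mu_i,\qquad \rho_iS^j\Omega S^k=S^j\Omega S^kq^{2\delta_{ik}-2\delta_{ij}}\rho_i.
\end{gathered}
\end{equation}
\end{prop}
\begin{proof}
For the embedding we must show that $a_p,b_p,c_p$, $0<p<n$, are algebraically independent. The algebra $\D^0$ acts on $\mathcal F$ with $F=I$; this is the Heisenberg double \cite[\S2.6]{P}. Let $M^\pm$ represent $L^\pm$ in the simple module $V_\kappa$, and put $M=\eta(M^-)^{-1}M^+$. The substitution $L^\pm\mapsto M^\pm L^\pm$ makes $\mathcal F\otimes V_\kappa$ a $\D^0$-module in which $F$ acts as $\eta^{-1}(L^-)^{-1}ML^-$. So $\Rtr F^p$ acts as the scalar $\eta^{-p}\Rtr M^p$. By the Peter--Weyl decomposition, this module contains the $U_q\otimes U_q$-module $V_{\pi+\beta}\otimes V_\pi^*$ whenever $\beta$ is a weight of $V_\kappa$ and $\pi$ is far from the walls. Since $q$ is not a root of unity, the resulting triples of central characters are Zariski dense. This proves independence.

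Different $g$ give different characters of $Z$, so the sum of the weight spaces is direct. To see that it is all of $\hD$, we treat the three commuting families of coefficients separately, in the spirit of \cite{Ko}. Suppose $a(u)v=v\prod(1+\mu_i'u)$, where $\mu'$ is a shift of $\mu$. By \eqref{CH}, $vI=\sum_k v^k$ with $Lv^k=v^kq\mu_k'$. Let $Y=Tv$ or $Y=\Omega v^k$. By \eqref{hat},
$$
a(u)(1+quL)Y=(1+uL/q)\,Y\prod_i(1+\mu_i''u),
$$
where $\mu_i''=\gamma^2\mu_i'$ or $q^{2\delta_{ik}}\mu_i'$, respectively. Substituting $u=-(qL)^{-1}$ shows that $Y$ is killed by $\prod(qL-\mu_i'')$, with $\mu''_i$ acting on the right. Hence $Y=\sum Y^j$ with $qLY^j=Y^j\mu_j''$, and then $a(u)Y^j=Y^j\prod(1+q^{-2\delta_{ij}}\mu_i''u)$. So the sum of the eigenspaces is stable under left multiplication by the generators. It contains $\M$, hence it is $\hD$. The same argument applies to the $c_p$. For the $b_p$ the claim is immediate from \eqref{hat}. The shifts obtained are those in \eqref{shift}.

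Now define the left action of $\M$ by $fv=vf^g$. It agrees on $Z$ with that of $\D$. Thus each $v\in\D\otimes_Z\M$ defines an operator $\ell(v)$ on $\hD$ with $\ell(v)1=v$. If $v$ has weight $g$, then $\ell(v)$ raises weights by $g$, and so $f\ell(v)=\ell(v)f^g$. Therefore the operators $\ell(v)$ form an algebra.
\end{proof}

Relations \eqref{shift} are those of the spectral extension in \cite{P}. We write $\A=\hD^0$, so that $\hD=\Lambda\otimes\A$. An element commuting with all $a_p$ commutes with all functions of $x$, and similarly for $b_p$ and $c_p$. A right $\M$-linear map of $Z$-bimodules preserves weights, so it is also left $\M$-linear. Taking residues in the Newton identity gives
\begin{equation}\label{si}
s_i:=\Rtr S^i=q^{-1}\prod_{j\ne i}\frac{\rho_i-q^{-2}\rho_j}{\rho_i-\rho_j},\qquad\bar s_i=q^{2n}s_i.
\end{equation}

Let $\varphi_L=e^{-\frac{\pi\ii}{4\tau}\sum x_i^2}$, $\varphi_K=e^{\frac{\pi\ii}{4\tau}\sum y_i^2}$ and $\varphi_F=e^{-\frac{\pi\ii}{4\tau}\sum z_i^2}$. By \eqref{shift}, as in \cite[Theorem 3.6]{P}, conjugation by $\varphi_L^2,\varphi_K^2,\varphi_F^2$ sends the pair $(T,\Omega)$ to
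\begin{equation}\label{gauss}
(LT,\ L\Omega L^{-1}),\qquad(TK,\ \Omega),\qquad(T,\ F\Omega F^{-1}),
\end{equation}
respectively.

\subsection{Conjugation}
An anti-homomorphism is applied to a matrix together with transposition. Write $Y^\flat=L^-Y(L^-)^{-1}$ and $\mathsf T=L^-TK^-$.

The next proposition is Pyatov's theorem. We include a proof because the rule for $L^\pm,K^\pm$ is misprinted in \cite[(5.2)]{P}: the inverses there should be omitted.

\begin{prop}\label{conj}
There is an anti-linear anti-homomorphism $J$ of $\hD$ such that $J(f)=\bar f$ for $f\in\M$ and
$$
J(L^\pm)=L^\mp,\quad J(K^\pm)=K^\mp,\quad J(T)=\eta\,\mathsf T^{-1},\quad J(\Omega)=-(F^{-1}\Omega)^\flat.
$$
With $\varphi=\varphi_L\varphi_K\varphi_F$, the map $v^\dagger=\varphi J(v)\varphi^{-1}$ is an anti-involution.
\end{prop}
\begin{proof}
Applying $J$ to a relation reverses the factors and the labels of the spaces, conjugates scalars, and replaces $R$ by $R^{-1}$. Relations \eqref{LL} are stable. With $W=F^{-1}\Omega$, the others become
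\begin{gather}
R\mathsf T_2\mathsf T_1=\mathsf T_2\mathsf T_1R,\qquad\mathsf T_n\cdots\mathsf T_1A^{(n)}=\eta^nA^{(n)},\label{j1}\\
R^{\pm1}L_2^\pm\mathsf T_1=\gamma^{\pm1}\mathsf T_2L_1^\pm P,\qquad\mathsf T_2K_1^\pm R^{\pm1}=\gamma^{\pm1}PK_2^\pm\mathsf T_1,\label{j2}\\
W_2^\flat R^{\pm1}L_2^\pm=R^{\pm1}L_2^\pm W_1^\flat,\qquad[K_1^\pm,W_2^\flat]=0,\label{j3}\\
RW_2^\flat R^{-1}\mathsf T_2=\mathsf T_2W_1^\flat,\qquad RW_2^\flat R^{-1}W_2^\flat+W_2^\flat R^{-1}W_2^\flat R^{-1}=0.\label{j4}
\end{gather}
Repeated use of \eqref{LT} gives
$$
\mathsf T_p\cdots\mathsf T_1=\gamma^{p(p-1)}L_p^-\cdots L_1^-\,\mathsf R_p^{-1}\,T_1\cdots T_p\,\mathsf R_p^{-1}\,K_p^-\cdots K_1^-,
$$
where $\mathsf R_p=R_1(R_2R_1)\cdots(R_{p-1}\cdots R_1)$. The cases $p=2,n$ yield \eqref{j1}, since $\mathsf R_n^{-2}A^{(n)}=q^{n(n-1)}A^{(n)}$. For \eqref{j2} and \eqref{j3}, use $R^{\pm1}L_2^\pm L_1^-=L_2^-L_1^\pm R^{\pm1}$ or its analogue for $K^\pm$, followed by \eqref{LT} or \eqref{LO}.

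For adjoint $Y$, \eqref{LO} gives $Y_2^\flat=\mathsf LR^{-1}Y_1R\,\mathsf L^{-1}$, where $\mathsf L=L_2^-L_1^-$ commutes with $R$. So the second relation in \eqref{j4} is conjugate to \eqref{WW}. The left side of the first equals $L_2^-W_1^\flat T_2K_2^-$, and $W_1^\flat$ commutes with $T_2$ by \eqref{LT} and \eqref{TO}. Thus $J$ is defined on $\D$.

Directly from the definitions,
\begin{equation}\label{JL}
J(K)=(K^-)^{-1}K^{-1}K^-,\qquad J(Y)=(Y^{-1})^\flat\quad(Y=L,N,F).
\end{equation}
For adjoint $Y$, apply $\Otr$ in the first space and $\Rtr$ in the second to $L_1^-R^{-1}Y_1(L_1^-)^{-1}=Y_2(L_2^-)^{-1}R^{-1}L_2^-$. The result is $\Otr Y^\flat=\Rtr Y$. Therefore
\begin{equation}\label{Jtr}
J(Y')=Y^\flat\quad\Longrightarrow\quad J(\Rtr Y')=q^{2n}\Rtr Y.
\end{equation}
In particular $J(\Rtr F^p)=q^{2n}\Rtr F^{-p}=\overline{\Rtr F^p}$ by \eqref{si}. The same holds for $L$, and the mirror computation applies to $K$. So $J$ is complex conjugation on $Z$, and it extends by $J(v\otimes f)=\bar fJ(v)$. This extension reverses weights, hence it is anti-multiplicative.

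Finally, $J^2(T)=L^{-1}TK^{-1}$ and $J^2(\Omega)=L^{-1}F^{-1}\Omega FL$. By \eqref{gauss}, $J^2$ is conjugation by $\varphi^{-2}$. Since $\bar\varphi=\varphi^{-1}$, we get $v^{\dagger\dagger}=v$.
\end{proof}

\section{A pencil of $SL_q(n)$ calculi}\label{s4}

Let $G=\alpha I+\beta F$ with $(\alpha,\beta)\in\mathbb C^2\setminus0$, and put $\theta=\beta/\alpha\in\mathbb{CP}^1$.

\begin{lem}
There is an odd derivation $\iota_G$ of $\hD$ with $\iota_G(\A)=0$ and $\iota_G(\Omega)=G$.
\end{lem}
\begin{proof}
Since $G$ is form-like, \eqref{LO} and \eqref{TO} are respected. Compatibility with \eqref{OO} is the case $Y=\Omega$ of the identity
\begin{equation}\label{der}
RG_1RY_1+G_1RY_1R^{-1}=RY_1RG_1+Y_1RG_1R^{-1}\qquad(Y\text{ form-like}).
\end{equation}
For $G=I$ this is the Hecke condition. For $G=F$, \eqref{JM} turns the left side into $Y_1RF_1R+R^{-1}Y_1RF_1$, and $R-R^{-1}=\lambda$ finishes the check. The derivation of $\D$ so obtained extends $\M$-linearly.
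\end{proof}

Define
$$
\C_\theta=\ker\iota_G,\qquad t=\Rtr G,\qquad\hat t=tI+\lambda G,\qquad\xi=t^{-1}\omega,\qquad\Xi=\Omega-\xi G.
$$
The element $t$ and the eigenvalues of $\hat t$ are nonzero functions of $z$. For $\beta\ne0$ they are not constant. For $\beta=0$, vanishing would force $q^{2n}$ to be real. So both $t$ and $\hat t$ are invertible.

\begin{theor}\label{pencil}
{\rm(i)} The algebra $\C_\theta$ is generated by $\A$ and $\Xi$. The matrix $\Xi$ is form-like, $\Rtr\Xi=0$, and
\begin{equation}\label{XX}
R\,\Xi_1R\,\Xi_1+\Xi_1R\,\Xi_1R^{-1}=\lambda\bigl(RG_1R\,(\hat t^{-1}\Xi^2)_1+G_1R\,(\hat t^{-1}\Xi^2)_1R^{-1}\bigr).
\end{equation}
{\rm(ii)} The component $\C_\theta^p$ is a free right $\A$-module of rank $\binom{n^2-1}p$. As an $\A$-bimodule it does not depend on $\theta$.

\noindent{\rm(iii)} $\C_\theta^\dagger=\C_{1/\bar\theta}$.
\end{theor}
\begin{proof}
The element $\xi$ commutes with $\A$, and $\xi^2=0$, $\iota_G\xi=1$. Hence $\Xi$ is form-like, R-traceless and killed by $\iota_G$. The matrix $\hat t=\la RG_1R\ra$ commutes with $\Xi$ by \eqref{JM}. Substituting $\Omega=\Xi+\xi G$ in the first relation \eqref{om} gives $\xi\hat t\,\Xi+\Xi\,\hat t\xi=-\lambda\Xi^2$, that is,
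\begin{equation}\label{xi}
\{\xi,\Xi\}=-\lambda\hat t^{-1}\Xi^2.
\end{equation}
The same substitution in \eqref{OO}, with \eqref{der} and \eqref{xi}, gives \eqref{XX}.

Let $\C'$ be the algebra generated by $\A$ and $\Xi$. By \eqref{xi}, $\C'+\xi\C'$ is a subalgebra, so it equals $\hD$. Since $\iota_G(v+\xi w)=w$ for $v,w\in\C'$, we get $\C'=\C_\theta$ and $\hD=\C_\theta\oplus\xi\C_\theta$. This proves (i).

As $\xi\C_\theta=\xi\hD=\omega\hD$, there is a bimodule isomorphism
$$
\C_\theta^p\cong\hD^p/\omega\hD^{p-1}=(\Lambda^p/\omega\Lambda^{p-1})\otimes\A.
$$
The derivation $\iota_I$ preserves $\Lambda$ and sends $\omega$ to a nonzero scalar, so multiplication by $\omega$ is exact on $\Lambda$. Hence $\dim\Lambda^p/\omega\Lambda^{p-1}=\binom{n^2-1}p$, which proves (ii).

Put $G'=\bar\beta I+\bar\alpha F$. By \eqref{JL} and \eqref{Jtr},
$$
J(\Xi)=-\Bigl(F^{-1}\Bigl(\Omega-\frac{\omega'}{\Rtr(F^{-1}G')}\,G'\Bigr)\Bigr)^\flat,
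$$
and $\iota_{G'}$ kills this matrix. So $\C_\theta^\dagger\subset\C_{1/\bar\theta}$ by (i). Equality follows from involutivity.
\end{proof}

\begin{rem}
For $G=I$ the right side of \eqref{XX} is $\kappa_q(\Xi_1^2+R\,\Xi_1^2R)$, with $\kappa_q=\lambda/(\Rtr I+\lambda)$. This is the relation of the standard calculus, whose dimensions are classical \cite[Theorem 1]{FP}. So $\C_0$ is the spectrally extended $SL_q(n)$ calculus of \cite{P}.

For every $\theta$, the element $\xi$ is bi-invariant, so $\Xi$ transforms like $\Omega$ under both coactions of $\mathcal F$. Thus $\C_\theta$ is bicovariant in the sense of \cite{P}. It differs from $\C_0$ only in the product of forms, which now involves the Lie derivative $F$. At $q=1$, $F=I$, $\theta\ne-1$, relation \eqref{XX} says that the forms anticommute. The simplest unitary choice is $G=(I+F)/2$.
\end{rem}

\section{The parameter $\theta$ is an invariant}\label{s5}

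In this section $n\ge3$. Moving a bi-invariant one-form through an off-diagonal spectral component of $\Omega$ defines a transport operator. We recover $\theta$ from the holonomy of these operators. The spectral components play the role that generators of reduction algebras play in \cite{KO}.

\subsection{Spectral components of the forms}
Put $f_i=q\rho_i$ and $\K=\mathbb C(f_1,\dots,f_n)$. This field is central in $\A$. For $i\ne j$, let $\sigma_{ij}$ be its automorphism $f_i\mapsto q^{-2}f_i$, $f_j\mapsto q^2f_j$. The form-like matrices $\Omega^{ij}=S^i\Omega S^j$ satisfy $\zeta\Omega^{ij}=\Omega^{ij}\sigma_{ij}(\zeta)$ for $\zeta\in\K$, while $\Omega^{ii}$ commutes with $\K$. Hence the right $\A$-span of the entries of $\Omega^{ij}$ is the bimodule
$$
\T^{ij}=\{\vartheta\in\hD^1:\ \zeta\vartheta=\vartheta\,\sigma_{ij}(\zeta)\ \text{ for all }\zeta\in\K\}.
$$
Every $\iota_G$ kills $\T^{ij}$. Put $\E^{ij}=\sum_{k\ne i,j}\T^{ik}\T^{kj}$.

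\begin{lem}\label{maps}
For form-like $Y$, the assignment $\Omega\mapsto Y$ defines an $\A$-bimodule map on $\hD^1$. Let $W$ be a polynomial over $\K$ in $R$ and in form-like matrices placed in the first space. Then $\Omega_1R\otimes\Omega_1\mapsto W$ defines a bimodule map on $\hD^1\otimes_\A\hD^1$. It factors through $\hD^2$ if $RWR=-W$.
\end{lem}
\begin{proof}
The entries of $\Omega$ form a right basis, and so do those of $\Omega_1R\otimes\Omega_1$ by skew invertibility. This defines right linear maps. The first is left linear by the definition of form-like. All the matrices $W$ commute with $K^\pm$ and obey the same relations
$$
T_1W_{23}=R_1R_2W_{12}R_2^{-1}R_1^{-1}T_1,\qquad L_1^\pm R_1^{\pm1}R_2^{\pm1}W_{12}=W_{23}L_1^\pm R_1^{\pm1}R_2^{\pm1}.
$$
These determine the left action, so the second map is left linear too. The last claim is \eqref{OO}.
\end{proof}

Let $\jmath_k:\hD^1\to\A$ be the map $\Omega\mapsto S^k$. The matrix $X=RF_1R$ commutes with $F_1$ and $\Omega_1$, and
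\begin{equation}\label{XR}
XR=RF_1+\lambda X,\qquad RX=F_1R+\lambda X.
\end{equation}
Thus $\Gamma_i=S_1^iRS_1^i$ satisfies
\begin{equation}\label{Gam}
(X-f_i)\Gamma_i=\Gamma_i(X-f_i)=\lambda XS_1^i.
\end{equation}
As $X$ is invertible, $\Gamma_i$ commutes with $\Omega_1^{ii}$. Consequently
$$
S^i\,\Rtr\Omega^{ii}=\la\Gamma_i\Omega_1^{ii}(\Gamma_i-\lambda)\ra=\Omega^{ii}\la\Gamma_i(\Gamma_i-\lambda)\ra=s_i\Omega^{ii}.
$$
So $\Omega^{ii}=\omega_iS^i$, where $\omega_i=s_i^{-1}\Rtr\Omega^{ii}$ commutes with $\A$, and
$$
\jmath_k\omega_i=\delta_{ik},\qquad\iota_I\omega_i=1,\qquad\iota_F\omega_i=f_i.
$$
Put $\h=\bigoplus_i\K\omega_i$, and let $\mathcal Z$ be the centre of $\A$. The centralizer of $\K$ in $\hD^1$ is $\bigoplus\omega_i\A$, so the centralizer of $\A$ is $\mathcal Z\otimes_\K\h$. For $i\ne j$, $\Rtr\Omega^{ij}$ lies in $\T^{ij}$ and commutes with $\K$, so it vanishes.

\begin{lem}\label{indep}
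If $\vartheta_l\in\T^{ij}$ and $\sum_l\vartheta_l\omega_l\in\E^{ij}$, then all $\vartheta_l=0$.
\end{lem}
\begin{proof}
Fix $k\ne i,j$ and put $M=\Omega_1^{ij}RS_1^k$. By \eqref{XR}, $XM=f_kM$. By \eqref{Gam}, $\Gamma_iM=\lambda f_k(f_k-f_i)^{-1}M$. Hence $S_1^i\Pi^\pm M=p_\pm M$ with $p_\pm\in\K^\times$. The matrix
$$
W=p_+^{-1}\Pi^+M\Pi^-+p_-^{-1}\Pi^-M\Pi^+
$$
satisfies $RWR=-W$ and $S_1^iW=M$. Lemma \ref{maps} gives a bimodule map on $\hD^2$ sending $S_1^i\Omega_1R\,\Omega_1$ to $\Omega_1^{ij}RS_1^k$.

By skew invertibility, this map sends $\vartheta\vartheta'$ to $\vartheta\,\jmath_k(\vartheta')$ for $\vartheta\in\T^{ij}$ and $\vartheta'\in\hD^1$, and it kills $\T^{il}\hD^1$ for $l\ne i,j$. Therefore $\vartheta_k=0$. Applying $\iota_I$ and $\iota_F$ to the remaining terms gives $\vartheta_i+\vartheta_j=\vartheta_if_i+\vartheta_jf_j=0$, so these vanish too.
\end{proof}

\subsection{Transport operators}
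Let $r=(F-u)^{-1}$ and $\hat r=(X-u)^{-1}$, expanded in $u^{-1}$. Put
$$
\omega(u)=\Rtr(r\Omega)=\sum_l\frac{s_l\omega_l}{f_l-u},\qquad m_0(u)=1-\lambda\Rtr(Fr)=\prod_l\frac{u-q^{-2}f_l}{u-f_l}.
$$
The matrix $m=1-\lambda\la X\hat r\ra$ commutes with $F$ and $\Omega$. From \eqref{XR} we have $\hat rR=Rr_1-\lambda X\hat rr_1$. This gives in turn
\begin{equation}\label{res}
\begin{gathered}
\la\hat rR\ra=mr,\qquad\la X\hat rR^{-1}\ra=mrF,\qquad\lambda u\la\hat r\ra=q^{-2n}-m,\\
\la\hat rR\,\Omega_1R^{-1}\ra=\omega(u)-\lambda m\,r\Omega rF,\qquad\la\hat rR\,\Omega_1R\ra=\omega(u)-\lambda um\,r\Omega r.
\end{gathered}
\end{equation}
Taking $\la\cdot\ra$ of $Rr_1R^{-1}=\hat r+\lambda r_1X\hat rR^{-1}$ gives $m_0=m(1-\lambda^2ur^2F)$. So for fixed $i$,
\begin{equation}\label{mi}
S^im=m_i(u)S^i,\qquad m_i(u)=\prod_l\frac{u-w_l}{u-q^2w_l},\qquad w_l=q^{2\delta_{il}-2}f_l.
\end{equation}

Multiply \eqref{OO} by $\hat r$ and take $\la\cdot\ra$. By \eqref{res},
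$$
\{\omega(u),\Omega\}=\lambda m\,(u\,r\Omega r\Omega+\Omega r\Omega rF).
$$
For $j\ne i$ we multiply by $S^i$ on the left and by $S^j$ on the right, and move all coefficients to the left:
\begin{equation}\label{key}
\{\omega(u),\Omega^{ij}\}=\lambda m_i(u)\frac{w_iw_j-u^2}{(w_i-u)(w_j-u)}\sum_k\frac{1}{w_k-u}\,\Omega^{ik}\Omega^{kj}.
\end{equation}
Both sides are finite sums with coefficients in $\K(u)$, so we may take values and residues at points of $\K$. Put
$$
e_l=\omega(q^{-2}f_l),\qquad\varepsilon_i=\omega+\lambda\omega_i,\qquad\varepsilon_i'=q^{2n}\omega'-\lambda f_i^{-1}\omega_i.
$$

\begin{prop}\label{transport}
For $i\ne j$ there is a unique map $C_{ij}:\h\to\h$ such that
$$
h\vartheta+\vartheta\,C_{ij}h\in\E^{ij}\qquad\text{for all }h\in\h,\ \vartheta\in\T^{ij}.
$$
It is a $\sigma_{ij}$-semilinear bijection with the following properties.
\begin{itemize}
\item[(a)] $\iota_GC_{ij}=\sigma_{ij}\iota_G$ for all $G$.
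\item[(b)] It preserves $\K\omega_i+\K\omega_j$, and fixes each $s_l\omega_l$, $l\ne i,j$, modulo this plane.
\item[(c)] It fixes $e_l$ for $l\ne i,j$, and sends $\varepsilon_i,\varepsilon_i'$ to $\varepsilon_j,\varepsilon_j'$.
\end{itemize}
\end{prop}
\begin{proof}
Uniqueness follows from lemma \ref{indep}. Take the residue of \eqref{key} at $u=q^2w_l$. Up to sign, the left side gives $\Omega^{ij}s_i\omega_i$ for $l=i$, gives $s_j\omega_j\Omega^{ij}$ for $l=j$, and gives $\{s_l\omega_l,\Omega^{ij}\}$ otherwise. Modulo $\E^{ij}$, the right side is a combination of $\omega_i\Omega^{ij}$ and $\Omega^{ij}\omega_j$ with nonzero coefficients. Using $l=i$, then $l=j$, then the other values, we obtain existence and (b).

Applying $\iota_G$ to the defining relation gives (a). Bijectivity follows from (a) and (b), since $(\iota_I,\iota_F)$ is injective on the plane in (b).

At $u=w_l$, $l\ne i,j$, only the term $k=l$ survives in \eqref{key}, and $f_l$ commutes with $\Omega^{ij}$. So $C_{ij}e_l=e_l$. The rest of (c) is the $(i,j)$ component of \eqref{om}.
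\end{proof}

\subsection{Holonomy}
For distinct $i,j,k$ the operator $H_{ijk}=C_{ki}C_{jk}C_{ij}$ is $\K$-linear. The vector
$$
v_{ijk}=(f_j-f_k)\omega_i+(f_k-f_i)\omega_j+(f_i-f_j)\omega_k
$$
spans the common kernel of $\iota_I$ and $\iota_F$ in $\K\omega_i+\K\omega_j+\K\omega_k$.

\begin{prop}\label{hol}
There are linear functionals $\phi_{ijk}$ on $\h$ such that $H_{ijk}h=h+\phi_{ijk}(h)v_{ijk}$. They satisfy $\phi_{ijk}(v_{ijk})\ne0$, and together they span $\h^*$.
\end{prop}
\begin{proof}
Take the triple $1,2,3$, and let $\mathfrak k$ be the span of $\omega_1,\omega_2,\omega_3$. By (b), $H_{123}$ preserves $\mathfrak k$ and is the identity on $\h/\mathfrak k$. By (a), it has the stated form, and $\det H_{123}=1+\phi_{123}(v_{123})$.

To compute this determinant put
$$
\mathrm{vol}=\frac{\omega_1\wedge\omega_2\wedge\omega_3}{(f_1-f_2)(f_2-f_3)(f_3-f_1)},\qquad k_3=(f_3-q^{-2}f_1)(f_3-q^{-2}f_2),
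$$
and define $k_1,k_2$ cyclically. By (a) and (b), $C_{12}$ fixes $(f_2-f_1)^{-1}\omega_1\wedge\omega_2\wedge s_3\omega_3$. By \eqref{si}, this equals $k_3\mathrm{vol}$ up to a $\sigma_{12}$-invariant factor. So $C_{12}\mathrm{vol}=(k_3/\sigma_{12}k_3)\mathrm{vol}$, and cyclically. Hence
$$
\det H_{123}=\frac{\sigma_{12}^{-1}k_3}{k_3}\cdot\frac{\sigma_{31}k_1}{\sigma_{12}^{-1}k_1}\cdot\frac{k_2}{\sigma_{31}k_2}.
$$
The linear factors involving only $f_2$ and $f_3$ multiply to
$$
\frac{(f_3-q^{-4}f_2)(f_2-q^{-2}f_3)}{(f_3-q^{-2}f_2)(f_2-q^{-4}f_3)}.
$$
This vanishes on the divisor $f_2=q^4f_3$, so $\det H_{123}\ne1$.

For the last claim write
$$
\chi(u)=\frac{\omega(u)}{m_0(u)}=\sum_l\frac{\chi_l}{q^{-2}f_l-u}.
$$
Each $\chi_l$ is a nonzero multiple of $e_l$, and the $\chi_l$ form a basis of $\h$. Looking at $u=\infty$, $0$ and $f_i$, we find $\omega=\sum\chi_l$, $q^{2n}\omega'=\chi(0)$ and $\omega_i=-\lambda f_i\chi(f_i)$.

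Let $\phi_i$, $i=1,2,3$, be the functional for the cyclic ordering of $1,2,3$ that starts at $i$. By (c), it kills $\varepsilon_i$, $\varepsilon_i'$ and all $\chi_l$ with $l>3$. So
$$
\phi_i(\chi(u))=\frac{\pi(u)}{\Delta(u)},\qquad\pi(u)=\pi_0+\pi_1u+\pi_2u^2,\qquad\Delta(u)=\prod_{l\le3}(q^{-2}f_l-u),
$$
where
$$
\pi_2=\lambda^2f_i\frac{\pi(f_i)}{\Delta(f_i)},\qquad\frac{\pi_0}{\Delta(0)}=-\lambda^2\frac{\pi(f_i)}{\Delta(f_i)}.
$$
If $\pi(f_i)=0$, then $\pi=0$, which contradicts $\phi_i\ne0$. So we may rescale to $\lambda^2\pi(f_i)=\Delta(f_i)$. Then $(\pi_0,\pi_1,\pi_2)=(-\Delta(0),\,\beta(f_i),\,f_i)$, where
$$
\beta(f)=\frac{\lambda^{-2}\Delta(f)-f^3+\Delta(0)}{f}=(1+\lambda^{-2})\Bigl(\frac{\Delta(0)}f-f^2\Bigr)+(\text{affine in }f).
$$
The second divided difference of $\beta$ at $f_1,f_2,f_3$ is $(1+\lambda^{-2})(q^{-6}-1)$. It is nonzero because $q$ is not a root of unity. So $\phi_1,\phi_2,\phi_3$ are independent, and their common kernel is the span of the $\chi_l$ with $l>3$. Intersecting these kernels over all triples gives zero.
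\end{proof}

We need one more fact, which spares us a description of the centre $\mathcal Z$.

\begin{lem}\label{centre}
Let $i,j,k$ be distinct, and let $\zeta_0,\dots,\zeta_3\in\mathcal Z$ satisfy $\zeta_0\Omega^{ij}=\Omega^{ij}\zeta_1$, $\zeta_1\Omega^{jk}=\Omega^{jk}\zeta_2$ and $\zeta_2\Omega^{ki}=\Omega^{ki}\zeta_3$. Then $\zeta_0=\zeta_3$.
\end{lem}
\begin{proof}
For form-like $Y$, consider the bimodule map $\Omega_1R\otimes\Omega_1\mapsto Y_1$. By \eqref{res}, it sends $m\,\Omega r\otimes\Omega=\la\hat r\,\Omega_1R\otimes\Omega_1\ra$ to $(q^{-2n}-m)Y/\lambda u$. Multiply by $S^im^{-1}$ and take the residue at $u=w_j$. By \eqref{mi}, the image of $\Omega^{ij}\otimes\Omega$ is a nonzero $\K$-multiple of $S^iY$.

With $Y=\Omega$, the image of $\Omega^{ij}\otimes\Omega^{jk}$ shows that $\zeta_0\Omega^{ik}=\Omega^{ik}\zeta_2$. With $Y=I$, the image of $\Omega^{ik}\otimes\Omega^{ki}$ then shows that $\zeta_0S^i=S^i\zeta_3$. Now take the R-trace.
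\end{proof}

\begin{theor}\label{rigid}
Let $n\ge3$. If there is a degree preserving algebra isomorphism $\psi:\C_\theta\to\C_{\theta'}$ fixing every $\rho_i$, then $\theta=\theta'$.
\end{theor}
\begin{proof}
The bimodules $\T^{ij}$ and $\E^{ij}$ lie in every member of the pencil. They are characterized by their relations with $\K$, so $\psi$ maps each onto itself. The hyperplane $\h_\theta=\h\cap\C_\theta$ is stable under all $C_{ij}$, and $\psi$ maps it into the centralizer $\mathcal Z\otimes_\K\h$ of $\A$. Extend $H_{ijk}$ and $\phi_{ijk}$ to this module $\mathcal Z$-linearly.

We first show that $\psi H_{ijk}=H_{ijk}\psi$ on $\h_\theta$. Let $h\in\h_\theta$, choose a basis $h_p$ of $\h$, and write
$$
\psi(h)=\sum\zeta_ph_p,\qquad\psi(C_{ij}h)=\sum\zeta_p'\,C_{ij}h_p.
$$
Applying $\psi$ to the relation defining $C_{ij}$ gives $\sum_p(\vartheta\zeta_p'-\zeta_p\vartheta)C_{ij}h_p\in\E^{ij}$ for all $\vartheta\in\T^{ij}$. By lemma \ref{indep}, $\zeta_p\Omega^{ij}=\Omega^{ij}\zeta_p'$. Repeat this for $C_{jk}$ and $C_{ki}$. By lemma \ref{centre} the coefficients return to $\zeta_p$, which proves the claim.

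Thus $\phi_{ijk}(\psi h)\,v_{ijk}=\phi_{ijk}(h)\,\psi(v_{ijk})$. Taking $h=v_{ijk}$ gives $\psi(v_{ijk})=\zeta_{ijk}v_{ijk}$ for some $\zeta_{ijk}\in\mathcal Z$. Then
$$
\phi_{ijk}(\psi h)=\zeta_{ijk}\,\phi_{ijk}(h)\qquad(h\in\h_\theta).
$$
The element $\zeta_{ijk}$ depends only on the set $\{i,j,k\}$. For four distinct indices, $v_{ijk},v_{ijl},v_{ikl}$ are pairwise independent vectors in one plane, so they have the same eigenvalue. Hence all $\zeta_{ijk}$ equal one element $\zeta$.

Since the $\phi_{ijk}$ span $\h^*$, we get $\psi h=\zeta h$ on $\h_\theta$. If $\theta\ne\theta'$, the derivation defining $\C_{\theta'}$ takes some $h\in\h_\theta$ to a nonzero element of $\K$. It also kills $\psi h=\zeta h$. So $\zeta=0$, which contradicts the injectivity of $\psi$.
\end{proof}

\section{Exterior derivative}\label{s6}

Generating a differential by the quantum trace of a matrix of forms goes back to \cite{W,SWZ}; see \cite{IO} for BRST operators. The new point is a normalization that makes the differential preserve $\C_\theta$.

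Apply $\Otr$ in the first space and $\Rtr$ in the second to $T_2RK_2T_2^{-1}=\gamma^2K_1T_1^{-1}R^{-1}T_1$. This gives $\Rtr N=\eta^{-2}b_1$. Hence
$$
t_L:=\Rtr(L^{-1}G)=\alpha\Rtr L^{-1}+\beta\eta^{-2}b_1
$$
is a nonzero function of $x$ and $y$. Put
$$
\Q=t_L^{-1}\Rtr(L^{-1}\Omega),\qquad dv=\frac{n_q}{q\lambda}\bigl(\Q v-(-1)^{\deg v}v\Q\bigr).
$$

\begin{prop}\label{d}
The map $d$ is an odd derivation of $\C_\theta$ with $d^2=0$ and $dL^\pm=dK^\pm=0$. It satisfies
\begin{equation}\label{dT}
dT=q^{-2n-1}n_q\,(t_LL-\lambda q^{-2n}G)^{-1}(\Omega-G\Q)\,T.
\end{equation}
The algebra $\C_\theta$ is generated by $\A$ and $dT$.
\end{prop}
\begin{proof}
The element $\Rtr(L^{-1}\Omega)$ commutes with $L^\pm,K^\pm$, and therefore with $t_L$. So $\Q^2=0$ by lemma \ref{W}. Since $\iota_G\Q=1$, the derivations $d$ and $\iota_G$ anticommute, and $d$ preserves $\C_\theta$.

For form-like $Y$ we have $T_1(L^{-1}Y)_2=\gamma^2R^{-1}(L^{-1}Y)_1R^{-1}T_1$. Hence
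$$
T\,\Rtr(L^{-1}Y)=\gamma^2\bigl(\Rtr(L^{-1}Y)-\lambda q^{-2n}L^{-1}Y\bigr)T.
$$
The cases $Y=G$ and $Y=\Omega$ give the invertibility of the matrix in \eqref{dT} and the formula itself. Finally, $\Xi'=\Omega-G\Q$ satisfies $\Xi=\Xi'-Gt^{-1}\Rtr\Xi'$, and theorem \ref{pencil}(i) applies.
\end{proof}

For $\alpha+\beta=1$, $q=1$ and $L=F=I$, formula \eqref{dT} becomes $dT=\Xi T$. The derivative of \cite{FP} needs a modified Leibniz rule. Ours does not, because its coefficients may contain Lie derivatives.

\section{Unitary anti-involution}\label{s7}

\subsection{The case $n=2$}

\begin{prop}\label{two}
For $n=2$ the standard calculus $\C_0$ has an anti-involution $*$ that equals $\dagger$ on $\A$ and satisfies
$$
\Xi^*=-\varphi_L\varphi_K\,\Xi^\flat\,(\varphi_L\varphi_K)^{-1},\qquad(dv)^*=(-1)^{\deg v}d(v^*).
$$
\end{prop}
\begin{proof}
Take $G=I$. For $n=2$ and $\Rtr\Xi=0$, relation \eqref{XX} is unchanged by $R\mapsto R^{-1}$, $q\mapsto q^{-1}$ \cite[\S3, Remark 1]{FP}. Indeed, both versions span the unique six-dimensional subcomodule in the square of the three-dimensional adjoint comodule. So the proof of proposition \ref{conj} applies with $\Xi$ in place of $W$. It gives an anti-homomorphism $J_0$ of $\C_0$ that equals $J$ on $\A$, with $J_0(\Xi)=-\Xi^\flat$.

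Now $J_0^2(\Xi)=L^{-1}\Xi L$. By \eqref{gauss}, $v^*=\varphi_L\varphi_KJ_0(v)(\varphi_L\varphi_K)^{-1}$ is an anti-involution. It equals $\dagger$ on $\A$, because $\varphi_F$ is central there.

Write $\Q=\Q_0+\xi$ with $\Q_0=t_L^{-1}\Rtr(L^{-1}\Xi)$. The Cayley--Hamilton identity $L=qa_1-qL^{-1}$ gives $a_1=q^3t_L$. Together with \eqref{Jtr} it gives
$$
t_L^*=q^7t_L,\qquad\bigl(\Rtr L^{-1}\Xi\bigr)^*=-q^4\Rtr(L\Xi)=q^5\Rtr(L^{-1}\Xi).
$$
So $\Q_0^*=q^{-2}\Q_0$, and the graded commutator $\delta$ with $\Q_0$ satisfies
$$
(\delta v)^*=-q^{-2}(-1)^{\deg v}\delta(v^*).
$$
The graded commutator with $\xi$ kills $\A$ and sends $\Xi$ to $-\kappa_q\Xi^2$. Here $\kappa_q=q\lambda/(q^2+q^{-2})$, so $\bar\kappa_q=-q^{-2}\kappa_q$. This derivation therefore satisfies the same identity on generators, and hence everywhere. The prefactor $2_q/q\lambda$ in $d$ is multiplied by $-q^2$ under conjugation, which cancels the phase.
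\end{proof}

\subsection{Summary}

\begin{theor}\label{main}
Let $|q|=1$, with $q$ not a root of unity. For $\theta\in\mathbb{CP}^1$, the algebra $\C_\theta$ is a spectrally extended bicovariant calculus over $SL_q(n)$. It has rank $\binom{n^2-1}p$ in degree $p$, and it carries the exterior derivative of proposition \ref{d}. The standard calculus is $\C_0$.
\begin{itemize}
\item[(i)] For all $n\ge2$ and $|\theta|=1$, the map $\dagger$ restricts to a unitary anti-involution of $\C_\theta$.
\item[(ii)] For $n\ge3$ and $|\theta|\ne1$, there is no anti-linear degree preserving anti-automorphism of $\C_\theta$ sending each $\rho_i$ to $\rho_i^{-1}$. In particular, the conjugation $\dagger$ of functions and Lie derivatives has no degree preserving extension to the forms of the standard calculus.
\item[(iii)] For $n=2$ it does extend to an anti-involution of the standard calculus, compatibly with the exterior derivative.
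\end{itemize}
\end{theor}
\begin{proof}
The first assertions and (i) are theorem \ref{pencil} and proposition \ref{d}. Part (iii) is proposition \ref{two}. Suppose $*$ is a map as in (ii). Then $v\mapsto(v^*)^\dagger$ is a degree preserving isomorphism $\C_\theta\to\C_{1/\bar\theta}$ fixing each $\rho_i$. By theorem \ref{rigid}, $\theta=1/\bar\theta$, that is, $|\theta|=1$.
\end{proof}

Part (ii) assumes nothing about the images of $T$, $L^\pm$, $K^\pm$ or the forms. So the obstruction cannot be removed by changing the ansatz of \cite{P} for these generators.

\appendix
\section{R-matrix formulas}

We use the standard leg notation, with $P$ the flip and $k_q=(q^k-q^{-k})/\lambda$. The Drinfeld--Jimbo matrix
$$
R=\sum_{i,j}q^{\delta_{ij}}E_{ij}\otimes E_{ji}+\lambda\sum_{i<j}E_{ii}\otimes E_{jj}
$$
satisfies the braid relation and $R-R^{-1}=\lambda$. For $|q|=1$ its Hermitian conjugate is $PR^{-1}P$. Its spectral projectors are $\Pi^\pm=(q^{\mp1}\pm R)/2_q$. The $q$-antisymmetrizer $A^{(n)}$ has rank one and satisfies $R_iA^{(n)}=-q^{-1}A^{(n)}$. The determinant is defined by $T_1\cdots T_nA^{(n)}=A^{(n)}\det_RT$.

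The matrix $R$ is skew invertible. Thus the entries of $Y_1RY_1'$ are obtained from the products $Y_{ij}Y'_{kl}$ by an invertible linear substitution.

The two quantum traces are $\Rtr Y=\sum q^{2i-2n-1}Y_{ii}$ and $\Otr Y=\sum q^{1-2i}Y_{ii}$. We write $\la\cdot\ra$ for $\Rtr$ taken in the second space. Then
$$
\la R\ra=I,\qquad\la R^{-1}\ra=q^{-2n}I,\qquad\la R^{\pm1}Y_1R^{\mp1}\ra=(\Rtr Y)I,\qquad\Rtr I=\frac{1-q^{-2n}}\lambda.
$$
Taking $\Otr$ in the first space gives the same values on $R^{\pm1}$. The R-trace over both spaces is cyclic with respect to $R$. See \cite[\S2]{IP09} for these formulas.

\end{document}
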